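\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
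\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pesk}{X_1^\sigma}
\newcommand{\DV}{X_6^\sigma}

\title[Trivectors and cubic fourfolds of discriminant 24]{The correspondence between trivectors and cubic fourfolds of discriminant 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke, Flapan, Frei and Marquand showed that the Debarre--Voisin fourfold of a very general trivector of discriminant $24$ is the Fano variety of lines of a cubic fourfold contained in the Peskine sixfold. We determine this relationship for every such trivector for which either the Debarre--Voisin variety or the cubic is smooth. We also reverse the construction: we characterize the smooth cubic fourfolds that arise, classify the trivectors producing each of them, and recover these trivectors by an explicit formula.
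\end{abstract}

\maketitle

\section{Introduction}

Two well-known locally complete families of hyperk\"ahler fourfolds come with Fano varieties attached. The first consists of the varieties of lines $F(Y)$ on cubic fourfolds $Y$ \cite{BD}. The second starts from a trivector $\sigma\in\bigwedge^3V^\vee$ on a complex vector space $V$ of dimension ten, which defines the Debarre--Voisin variety and the Peskine variety
\[
\DV=\{V_6\in\Gr(6,V)\mid\sigma|_{V_6}=0\},\qquad
\pesk=\{[v]\in\bP(V)\mid\rank\sigma(v,-,-)\le6\}.
\]
For general $\sigma$, these are a hyperk\"ahler fourfold \cite{DV} and a Fano sixfold.

The two families meet in discriminant $24$. The divisor $\calP_{24}$ in the moduli space of trivectors consists of those $\sigma$ admitting a flag $W_1\subset W_6\subset V$ with $\sigma(W_1,W_6,V)=0$. The point $p=\bP(W_1)$ is then singular on $\pesk$ \cite{BS}, and Benedetti--Faenzi observed that $Y=\pesk\cap\bP(W_6)$ is a cubic fourfold \cite{BF}. Brooke, Flapan, Frei and Marquand proved that for very general $\sigma\in\calP_{24}$ this cubic is smooth, lies in the Hassett divisor $\calC_{24}$, is Hodge-theoretically associated to $\sigma$, and satisfies $F(Y)\cong\DV$ \cite[Theorem 1.2]{BFFM}. Their isomorphism is constructed under the assumptions that $\sigma$ avoids two further divisors, that $\pesk$ has finitely many singular points, and that $Y$ is smooth \cite[Proposition 5.8]{BFFM}.

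Our first result covers every trivector of discriminant $24$ whose Debarre--Voisin variety is smooth. This is the whole range in which associated cubic fourfolds are defined in \cite{BFFM}.

\begin{theorem}\label{thm:1}
Let $\sigma$ be a trivector such that $\DV$ is a smooth fourfold, let $W_1\subset W_6$ be any flag with $\sigma(W_1,W_6,V)=0$, and let $Y=\pesk\cap\bP(W_6)$. Then:
\begin{enumerate}
\item $Y$ is a cubic fourfold with at worst nodes. Its nodes are exactly the singular points of $\pesk$ in $\bP(W_6)\setminus\{p\}$.
\item The rule $V_6\mapsto V_6\cap W_6$ defines a birational map $\varphi\colon\DV\dashrightarrow F(Y)$, which is the Mukai flop of a finite set of disjoint planes followed by a crepant resolution of $F(Y)$.
\item The map $\varphi$ is an isomorphism if and only if $Y$ is smooth and there is no flag $V_4\subset V_7$ with $\sigma(V_4,V_7,V_7)=0$ and $p\in\bP(V_7)\setminus\bP(V_4)$.
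\item Whenever $Y$ is smooth, it has discriminant $24$ and is Hodge-theoretically associated to $\sigma$.
\end{enumerate}
\end{theorem}

The paper \cite{BFFM} closes by asking how to reverse the construction for a very general cubic in $\calC_{24}$. We answer this for all smooth cubic fourfolds. A \emph{Peskine presentation} of a smooth cubic $Y\subset\bP(W_6)$ is a ten-dimensional space $V\supset W_6$ with a trivector $\sigma$ such that $Y=\pesk\cap\bP(W_6)$ as sets and $\sigma(W_1,W_6,V)=0$ for some line $W_1\subset W_6$. We identify presentations that differ by rescaling $\sigma$ or by an isomorphism restricting to the identity on $W_6$. No smoothness or stability condition is imposed on $\sigma$.

Write $A(Y)_\prim$ for the lattice of primitive integral Hodge classes in $H^4(Y)$, which we also regard as divisor classes on $F(Y)$. Let $g$ be the Pl\"ucker class and $\calQ_F$ the tautological quotient bundle on $F(Y)$.

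\begin{theorem}\label{thm:2}
Let $Y$ be any smooth cubic fourfold. The Peskine presentations of $Y$ are in bijection with the classes $\lambda\in A(Y)_\prim$ such that
\[
\lambda^2=8\qquad\text{and}\qquad\lambda\cdot P\ge-2\ \text{ for every plane }P\subset Y.
\]
The presentation corresponding to $\lambda$ has the following properties.
\begin{enumerate}
\item We have $V=H^0(F(Y),\calQ_F(g+\lambda))$. The sections vanishing at a general point of $F(Y)$ form a six-dimensional subspace, and $\sigma$ is the unique nonzero trivector, up to scaling, that vanishes on these subspaces.
\item The scheme $\DV$ is a normal fourfold birational to $F(Y)$, with Pl\"ucker class $3g+2\lambda$. The Mukai flop of $F(Y)$ along the dual planes $P^\vee$ with $\lambda\cdot P=-2$ is a crepant resolution of $\DV$.
\item The fourfold $\DV$ is smooth if and only if no plane satisfies $\lambda\cdot P=3$.
\end{enumerate}
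\end{theorem}

\begin{corollary}\label{cor}
Every smooth cubic $Y\in\calC_{24}$ containing no plane has a Peskine presentation, and $F(Y)\cong\DV$ for each of its presentations. A very general $Y\in\calC_{24}$ has exactly two. On the other hand, there is a divisor in $\calC_{24}$ whose very general member has none.
\end{corollary}

Nodal cubics, nontrivial flops and singular Debarre--Voisin varieties all occur; see Section~\ref{sec:examples}. We do not describe $\DV$ when it and $Y$ are both singular.

We build on several earlier constructions. The passage from a line on $\pesk$ to a point of $\DV$ through a seven-dimensional subspace comes from \cite{BS,BFFM}. For general members, the ruled divisor of class $g+\lambda$ was studied on $\DV$ by Benedetti--Song \cite{BS} and on $F(Y)$ by Hassett \cite{Has24}. Song considered such divisors for Peskine varieties with several singular points \cite{Son}. For rationality questions on $\calP_{24}$, which we do not address, see \cite{BF,Ohm}.

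\subsection*{Outline}
Section~\ref{sec:prelim} collects background and a lattice computation. In Section~\ref{sec:cubic} we analyze the singularities of $Y$. In Section~\ref{sec:lines} we compare $F(Y)$ with $\DV$ and prove Theorem~\ref{thm:1}. In Section~\ref{sec:converse} we prove Theorem~\ref{thm:2} and give examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trivectors}\label{sec:triv}
For $v\in V$, put $\sigma_v=\sigma(v,-,-)$ and $K_v=\ker\sigma_v$. A three-dimensional subspace $T$ is \emph{singular} if $\sigma(T,T,V)=0$. We write $\calP_{22}$ for the hypersurface of trivectors having a singular subspace, and also for its image in the GIT moduli space $\calM$ of trivectors.

We use the following results of \cite{BS}, recalled in \cite[Lemmas 3.1 and 4.1]{Son}. The scheme $\DV$ is smooth of dimension four at $V_6$ if and only if $V_6$ contains no singular subspace. It is a smooth fourfold if and only if $\sigma\notin\calP_{22}$, and in that case $\pesk$ is singular exactly where $\rank\sigma_v\le4$.

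For a trivector $\tau$ on a five-dimensional space $N$, define
\[
x_\tau\colon N\to\det N^\vee,\qquad x_\tau(n)=\tau_n\wedge\tau.
\]
If $\tau$ is decomposable (possibly zero), then $x_\tau=0$. Otherwise $\tau=\xi\wedge\eta$, where $\xi$ is a linear form and $\eta$ is nondegenerate on $\ker\xi$. In that case $\ker x_\tau=\ker\xi$ is the only hyperplane on which $\tau$ vanishes. In both cases, $x_\tau(n)\neq0$ if and only if $\tau_n$ has rank four.

Let $\calU$ and $\calQ$ be the tautological subbundle and quotient bundle on $\Gr(6,V)$. The next lemma is a Koszul computation of the kind made in \cite{DV,OG}. We need it for singular $\DV$ too.

\begin{lemma}\label{lem:koszul}
If $X=\DV$ has dimension four, then $H^0(X,\calO_X)=\bC$ and $H^0(X,\calQ)=V$. Moreover, every trivector vanishing on $X$ as a section of $\bigwedge^3\calU^\vee$ is a multiple of $\sigma$.
\end{lemma}

\begin{proof}
The sheaf $\calO_X$ is resolved by the bundles $\calK_i=\bigwedge^i(\bigwedge^3\calU)$ for $0\le i\le20$. It suffices to prove that $H^j(\calK_i)=H^j(\calK_i\otimes\calQ)=0$ for $i\ge1$ and $j\le i$, and that $H^{i-1}(\calK_i\otimes\bigwedge^3\calU^\vee)=0$ for $i\ge2$.

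By Bott's theorem, if $H^j(\Sigma^\mu\calU)\ne0$, then $j=4s$ for some $s$ such that the entries $\mu_{s+1},\dots,\mu_6$ are at most $s$. The same holds for $\Sigma^\mu\calU\otimes\calQ$, with $j=4s$ or $4s-1$. In particular, $\mu_{s+1}+\dots+\mu_6\le s(6-s)$. On the other hand, a weight of $\calK_i$ is the sum of the indicator vectors of $i$ distinct triples in $\{1,\dots,6\}$. The sum of its last $6-s$ entries is therefore at least the number $t_s(i)$ below.
\[
\begin{array}{c|cccccc}
s&0&1&2&3&4&5\\\hline
t_s(i)&3i&2i&2i-4&2i-11&i-4&i-10\\
s(6-s)&0&5&8&9&8&5
\end{array}
\]
We have $t_s(i)>s(6-s)$ for $i\ge\max(1,4s-1)$, which gives the first two vanishings. Tensoring with $\bigwedge^3\calU^\vee$ lowers the sum by at most three, and $t_s(4s+1)-3>s(6-s)$ for $1\le s\le4$. This gives the third.
\end{proof}

\subsection{Hyperk\"ahler fourfolds and cubic fourfolds}\label{sec:hk}
Let $Z$ be a projective hyperk\"ahler fourfold of K3$^{[2]}$-type, with Beauville--Bogomolov form $q$. We identify the second cohomology groups of its birational hyperk\"ahler models. An integral $(1,1)$-class is a \emph{root} if it has square $-2$, and a \emph{flopping class} if it has square $-10$ and divisibility two. We recall three facts.

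\begin{enumerate}
\item[(F1)] The hyperplanes orthogonal to roots divide the positive cone into chambers, one of which is the interior of the movable cone. The hyperplanes orthogonal to flopping classes subdivide this chamber into the ample cones of the birational hyperk\"ahler models of $Z$ \cite[\S5]{DM}.
\item[(F2)] The exceptional locus of a small projective contraction of $Z$ is a disjoint union of planes, and the corresponding flop is their Mukai flop \cite{WW}. A line in such a plane has class $\frac12q(z,-)$ for a flopping class $z$ \cite{HT}.
\item[(F3)] The class of a prime divisor $E$ with $q(E)<0$ is a multiple of a root. The divisor is covered by curves of class $-2q(E,-)/q(E)$, and a general one is a smooth rational curve or a union of two homologous smooth rational curves \cite[\S\S6 and 9]{Mar}. In particular, if the root has divisibility one, then $E$ is itself a root and the general curve is smooth.
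\end{enumerate}

\begin{lemma}\label{lem:crepant}
Let $\chi\colon Z\dashrightarrow Z'$ be a birational map to a normal projective variety with trivial canonical sheaf, and let $A$ be ample on $Z'$. Then $M=\chi^*A$ is nef on some birational hyperk\"ahler model of $Z$, and on every such model $\chi$ is a crepant morphism. In particular, $3q(M)^2=A^4$.
\end{lemma}

\begin{proof}
The class $M$ is big and movable, so by (F1) we may assume it is nef. The map $\chi$ identifies the volume forms, hence preserves discrepancies. Since $Z$ is smooth, $\chi^{-1}$ contracts no divisor. Let $r$ and $r'$ be the maps from a common resolution to $Z$ and $Z'$. Then $r^*M-r'^*A$ is effective and $r$-exceptional. It is therefore $r'$-exceptional, and it is $r'$-nef. By the negativity lemma it is zero, so $r'$ is constant on the fibers of $r$.
\end{proof}

Now let $Y$ be a smooth cubic fourfold with hyperplane class $h$. The Abel--Jacobi map identifies $H^4(Y,\bZ)$ with $H^2(F(Y),\bZ)$, takes $h^2$ to the class $g$ of square six and divisibility two, and satisfies
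\[
q(u,u')=(u\cdot h^2)(u'\cdot h^2)-u\cdot u'
\]
by \cite{BD}. If $P\subset Y$ is a plane, then $u$ has degree $u\cdot P$ on a line of $P^\vee\subset F(Y)$. No integral Hodge class $z$ has $(q(z),q(g,z))$ equal to $(0,2)$ or $(-2,0)$; such classes define the divisors $\calC_2$ and $\calC_6$ in the period space \cite{Has00}. The roots with $q(g,z)=2$ are exactly the classes of planes \cite[\S3]{Voi}.

We also use the Torelli theorem: a Hodge isometry preserving $h^2$ between the middle cohomologies of two smooth cubic fourfolds is induced by an isomorphism \cite{Voi}, \cite[Chapter 6]{Huy}. Finally, cubic fourfolds with simple singularities are GIT stable, and the period map identifies their moduli space with the complement of $\calC_2$ \cite{Laz09,Laz10,Loo}.

\subsection{The period map}
Let $\bL$ be the K3$^{[2]}$ lattice, and let $H\in\bL$ have square $22$ and divisibility two. Let $\bD/\Gamma$ be the period space of Hodge structures on $\bL$ polarized by $H$. A saturated lattice $\langle H,z\rangle$ of $(1,1)$-classes defines the irreducible Heegner divisor $\calD_d$, where $2d=q(H,z)^2-22q(z)$ \cite[\S4]{DM}.

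The period map $\mathscr{P}\colon\calM\dashrightarrow\bD/\Gamma$ is birational \cite{OG}. It is an open immersion on $\calM\setminus\calP_{22}$ \cite[\S6]{Son}, and it maps $\calP_{22}$ and $\calP_{24}$ birationally onto $\calD_{22}$ and $\calD_{24}$ \cite{DV,BS}. The Hassett--Looijenga--Shah (HLS) divisors $\calD_2$, $\calD_6$, $\calD_8$, $\calD_{10}$ and $\calD_{18}$ are contracted by $\mathscr{P}^{-1}$ \cite{DHOV,Obe}, and contain the period of no smooth Debarre--Voisin fourfold \cite[Corollary 6.5]{Son}.

Let $\Omega$ be the complement of these five divisors. We call an integral $(1,1)$-class $z$ an \emph{HLS class} if
\[
(q(z),q(H,z))\in\{(0,2),\ (0,4),\ (0,6),\ (2,8),\ (4,10)\}.
\]
Replacing a generator $z$ by $\pm z+kH$ so that $0\le q(H,z)\le10$, one sees that a period point lies in $\Omega$ if and only if it admits no HLS class.

The following auxiliary statement is used only in Section~\ref{sec:existence}. Its last step is the comparison of GIT and arithmetic quotients familiar from \cite{Loo}.

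\begin{lemma}\label{lem:period}
The map $\mathscr{P}^{-1}$ restricts to an open immersion $j\colon\Omega\to\calM$.
\end{lemma}

\begin{proof}
By \cite{BLMM}, the space $\Cl(\bD/\Gamma)_\bQ$ is spanned by Heegner divisors. By \cite{Bor}, applying a linear functional to their generating series gives a holomorphic vector-valued modular form of weight $11$ for $\mathrm{SL}_2(\bZ)$. This form has six components, indexed by $(\bZ/11\bZ)/\pm1$. If it vanishes at a non-elliptic point of the upper half-plane, then dividing by the scalar form of weight $12$ vanishing there gives a holomorphic form of weight $-1$, which is zero. Hence $\dim\Cl(\bD/\Gamma)_\bQ\le6$.

Let $U$ be the largest open set on which $\mathscr{P}$ is an open immersion. Its complement in $\calM$ has codimension at least two. Thus $U$ has only constant units, and $\Cl(U)_\bQ=\Cl(\calM)_\bQ=\bQ$ because the ring of $\mathrm{SL}(V)$-invariants is factorial. The prime divisors of $\bD/\Gamma$ missing $U$ are therefore linearly independent, and they span a hyperplane in $\Cl(\bD/\Gamma)_\bQ$. So there are at most five of them, and $\Omega\setminus U$ has codimension at least two.

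Take a very ample line bundle on $\bD/\Gamma$. A suitable power of it agrees on $U$ with a very ample line bundle on $\calM$. By normality, this power has the same sections on $\Omega$, on $U$ and on $\calM$. These sections embed both $\Omega$ and $\calM$, which proves the lemma.
\end{proof}

\subsection{Lattice theory}\label{sec:lattice}
Consider a Hodge structure of K3 type on $\bL$ with integral $(1,1)$-classes $g$ and $\lambda$, where $g$ has divisibility two and
\begin{equation}\label{eq:marking}
q(g)=6,\qquad q(g,\lambda)=0,\qquad q(\lambda)=-8.
\end{equation}
Set $D=g+\lambda$ and $H=g+2D=3g+2\lambda$. Then $q(H)=22$, $q(H,D)=2$, $q(D)=-2$, $q(g,D)=6$ and $q(g,H)=18$. For an integral $(1,1)$-class $z$, write
\[
a=q(H,z),\qquad b=q(D,z),\qquad c=q(g,z).
\]
Then $c$ is even, $a=c+2b$, and the Hodge index theorem gives
\begin{equation}\label{eq:index}
24\,q(z)\le4c^2-3(b-c)^2=a^2+2ab-11b^2.
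\end{equation}

\begin{lemma}\label{lem:walls}
Suppose that there is no HLS class. Then:
\begin{enumerate}
\item no class has $(q(z),c)=(0,2)$;
\item a root with $c\ge0\ge a$ has $(c,a)=(0,0)$, $(0,-2)$ or $(2,0)$;
\item a flopping class with $c\ge0\ge a$ has $(c,a)=(2,-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:index}, such a class has $0\le b\le4$. Then $z$ is an HLS class if $b\le2$, $z+D$ is one if $b=3$, and $g-z$ is one if $b=4$.

(2) Put $n=-b\ge c/2$. Then $3(c+n)^2-4c^2\le48$. Besides $(0,0)$, $(0,1)$ and $(2,1)$, the solutions $(c,n)$ are $(4,2)$, $(2,2)$, $(0,2)$, $(0,3)$ and $(0,4)$. In these five cases $D-z$ is an HLS class, since $q(D-z)=2n-4$ and $q(H,D-z)=2-c+2n$.

(3) The discriminant group of $\bL$ has order two, so $w=(g+z)/2$ is integral. As $q(w)=(c-2)/2$ is even, $c\equiv2\bmod4$. The integer $n=-b\ge c/2$ is even and satisfies $3(c+n)^2-4c^2\le240$. Hence $(c,n)$ is $(2,2)$, $(2,4)$, $(2,6)$ or $(6,4)$. In the last three cases $w$ is an HLS class, since $q(H,w)=9+c/2-n$.
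\end{proof}

\begin{lemma}\label{lem:planes}
Let $Y$ be a smooth cubic fourfold, and let $\lambda\in A(Y)_\prim$ satisfy $\lambda^2=8$ and $\lambda\cdot P\ge-2$ for every plane $P\subset Y$. Then there is no HLS class for $H=3g+2\lambda$.
\end{lemma}

\begin{proof}
Let $z$ be an HLS class. By \eqref{eq:index}, there are thirteen possibilities for $(q(z),a,b)$. Eleven of them produce a class $z'$ that cannot exist on a smooth cubic:
\[
\begin{array}{l|c|c}
(q(z),a,b)&z'&(q(z'),q(g,z'))\\\hline
(0,2,0),\ (0,4,1),\ (0,6,2)&z&(0,2)\\
(0,6,-1),\ (2,8,0),\ (4,10,1)&z-D&(0,2)\\
(0,6,0),\ (2,8,1),\ (4,10,2)&z-D&(-2,0)\\
(2,8,2)&g-z&(0,2)\\
(4,10,0)&g+D-z&(0,2)
\end{array}
\]
The other two are $(0,4,0)$ and $(0,6,1)$. In both, $c=4$, so $g-z$ is the class of a plane $P$. Then $\lambda\cdot P=q(\lambda,z)=b-4\le-3$, contrary to the hypothesis.
\end{proof}

\section{The cubic fourfold of a trivector}\label{sec:cubic}

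From now on, fix a six-dimensional subspace $W\subset V$ and a nonzero vector $e\in W$. Put $p=[e]$ and
\[
R=\{\sigma\in\textstyle\bigwedge^3V^\vee\mid\sigma(e,W,V)=0\}.
\]
For $\sigma\in R$, the form $\omega=\sigma_e$ is a two-form on $V/W$. For $v\in W$, both $e$ and $v$ lie in $K_v$, so
\[
\sigma_v^{\wedge4}=f_\sigma(v)\,\iota_e\iota_v\vol
\]
for a fixed volume form on $V$. The function $f=f_\sigma$ is regular on $W\setminus\langle e\rangle$ and homogeneous of degree three, hence is a cubic form. Up to a unit, it is the Pfaffian of $\sigma_v$ on a complement of $\langle e,v\rangle$.

Write $v=te+u$ with $u$ in a complement of $e$ in $W$. Since $\omega^{\wedge3}=0$,
\begin{equation}\label{eq:expansion}
f(te+u)=t^2f_1(u)+tf_2(u)+f_3(u),
\end{equation}
where $f_1$ comes from $\omega^{\wedge2}\wedge\sigma_u^{\wedge2}$ and $f_2$ from $\omega\wedge\sigma_u^{\wedge3}$. We let $Y=Y_\sigma$ be the zero scheme of $f$; its underlying set is $\pesk\cap\bP(W)$. By Section~\ref{sec:triv}, $Y$ is a smooth hypersurface at $p$ if and only if $\omega$ has rank four and the trivector induced on $W/\langle e\rangle$ is not decomposable.

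\subsection{Singular points}
For $[v]\in Y\setminus\{p\}$, consider the following condition:
\begin{equation}\label{eq:star}
\text{there is a four-dimensional $K$ with }\langle e,v\rangle\subset K\subset K_v\text{ and }\sigma(K,K,W)=0.
\end{equation}

\begin{lemma}\label{lem:local}
Let $[v]\in Y\setminus\{p\}$.
\begin{enumerate}
\item If \eqref{eq:star} holds, then $df$ vanishes at $v$. If moreover $\rank\omega=4$, then $\sigma\in\calP_{22}$.
\item If \eqref{eq:star} fails, then either $\rank\sigma_v=4$ and $[v]$ is a node of $Y$, or $\rank\sigma_v=6$ and $Y$ is smooth at $[v]$, with tangent hyperplane $\{w\mid\sigma(K_v,K_v,w)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline K=K_v/\langle e,v\rangle$ have dimension $2k$. Up to a nonzero constant, $f(v+w)$ equals $\mathrm{Pf}(\sigma_w|_{\overline K})$ plus terms of order greater than $k$ in $w$. The transpose of $w\mapsto\sigma_w|_{\overline K}$ is a linear map
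\[
\beta\colon\textstyle\bigwedge^2\overline K\to(W/\langle v\rangle)^\vee\cong\bC^5,
\]
and \eqref{eq:star} says that $\bP(\ker\beta)$ meets $\Gr(2,\overline K)$. For $k=1$, this means that $df$ vanishes at $v$. For $k\ge2$, $df$ always vanishes at $v$, and for $k\ge3$ condition \eqref{eq:star} holds for dimension reasons. If $k=2$ and \eqref{eq:star} fails, then $\bP(\ker\beta)$ is a point off the Pl\"ucker quadric. In that case $W/\langle v\rangle$ embeds in $\bigwedge^2\overline K^\vee$ as a hyperplane on which the Pfaffian is nondegenerate, so $[v]$ is a node.

It remains to find a singular subspace when $K=\langle e,v,y_1,y_2\rangle$ is as in \eqref{eq:star} and $\rank\omega=4$. If we can take $y_1\in W$, then $\langle e,v,y_1\rangle$ is singular. Otherwise $y_1$ and $y_2$ span a Lagrangian plane in $V/W$. The linear form $\sigma(y_1,y_2,-)$ vanishes on $W+\langle y_1,y_2\rangle$, so it is a combination of $\omega(y_1,-)$ and $\omega(y_2,-)$. Now
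\[
\sigma(y_1+t_1e,y_2+t_2e,-)=\sigma(y_1,y_2,-)+t_1\omega(y_2,-)-t_2\omega(y_1,-),
\]
so $\langle v,y_1+t_1e,y_2+t_2e\rangle$ is singular for suitable $t_1$ and $t_2$.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $\sigma\in R$.
\begin{enumerate}
\item If $\sigma\notin\calP_{22}$, then $Y$ is a cubic fourfold that is smooth at $p$. Its singular points are the points $[v]\ne p$ of $\bP(W)$ with $\rank\sigma_v\le4$, and they are nodes.
\item If $Y$ is a smooth cubic fourfold, then $\rank\sigma_v=6$ on $Y\setminus\{p\}$. Moreover, for every singular subspace $T$, the plane $\bP(T)$ contains $p$ and lies in $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\rank\omega\le2$, and choose an eight-dimensional space $V_8$ with $e\in V_8\subset K_e$. The planes $\langle y_1,y_2\rangle\subset V_8/\langle e\rangle$ with $\sigma(y_1,y_2,V_8)=0$ form a projective variety of dimension at least five: for a general trivector in seven variables, this is the five-dimensional adjoint variety of $G_2$. The condition $\sigma(y_1,y_2,V)=0$ imposes two more linear equations on the Pl\"ucker coordinates. A solution gives a singular subspace $\langle e,y_1,y_2\rangle$, a contradiction.

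Suppose next that the trivector on $W/\langle e\rangle$ is decomposable. The planes meeting a fixed two-dimensional subspace of its kernel form a fourfold in $\Gr(2,W/\langle e\rangle)$, and they satisfy $\sigma(y_1,y_2,W)=0$. Solving four more linear equations again gives a singular subspace. Thus $Y$ is a smooth hypersurface at $p$, and the rest follows from Lemma~\ref{lem:local}.

(2) The statement about ranks follows from Lemma~\ref{lem:local}. Since $Y$ is smooth at $p$, the form $\omega$ has rank four. A singular subspace $T$ is isotropic for $\omega$, so it contains a nonzero $v\in W$. If $e\notin T$, then $K=T+\langle e\rangle$ satisfies \eqref{eq:star} at $[v]$, which is impossible. So $e\in T$, and $T\subset K_e=W$. Every nonzero $v\in T$ has $T\subset K_v$, so $[v]\in Y$.
\end{proof}

\subsection{Degenerations in codimension one}

\begin{lemma}\label{lem:codim}
The cubic $Y_\sigma$ is smooth for general $\sigma\in R$. It has at worst nodes for all $\sigma$ outside a subset of codimension at least two in $R$.
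\end{lemma}

\begin{proof}
The trivectors with a given $\omega$ form an affine space $R_\omega$ under $\bigwedge^3(V/\langle e\rangle)^\vee$. For $[v]\in\bP(W)\setminus\{p\}$, the map $\sigma\mapsto\sigma_v$ from $R_\omega$ to $\bigwedge^2(V/\langle e,v\rangle)^\vee$ is surjective. The Pfaffian hypersurface in the target is smooth outside a subset of codimension six, and $\dim\bP(W)=5$. By generic smoothness, $Y_\sigma\setminus\{p\}$ is smooth for general $\sigma\in R_\omega$.

The condition $\rank\omega\le2$ defines an irreducible hypersurface in $R$. At its general point $f_1=0$, and $\sigma$ induces a general trivector on the seven-dimensional space $K_e/\langle e\rangle$. The form $f_2$ in \eqref{eq:expansion} is the restriction of the associated $G_2$-invariant quadratic form to a general five-dimensional subspace. It is nondegenerate, so $p$ is a node. This settles the case $\rank\omega\le2$.

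Now fix $\omega$ of rank four. The cubic is singular at $p$ only in codimension three, which is the codimension of the decomposable trivectors in five variables. This proves the first assertion. By Lemma~\ref{lem:local}, any other singular point that is not a node satisfies \eqref{eq:star}. The image of $K$ in $V/W$ is isotropic, of dimension $i\le2$. For $i=0,1,2$, the pairs $([v],K)$ form irreducible families of dimensions $9$, $14$ and $16$. For $K=\langle e,v,y_1,y_2\rangle$, the equations $\sigma(v,K,V)=0$ impose $13$ independent affine-linear conditions on $R_\omega$, and $\sigma(y_1,y_2,W)=0$ imposes $2+i$ more. The triples $(\sigma,[v],K)$ therefore form irreducible varieties of dimensions $\dim R_\omega-6$, $\dim R_\omega-2$ and $\dim R_\omega-1$.

It thus suffices to give one triple with $i=2$ for which $[v]$ is a node. Choose a basis $e,v,w_1,\dots,w_4$ of $W$, complete it by $y_1,\dots,y_4$, and write $[kl]=w_k^*\wedge w_l^*$. Take
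\begin{align*}
\sigma={}&e^*\wedge(y_1^*\wedge y_3^*+y_2^*\wedge y_4^*)+v^*\wedge(y_3^*\wedge y_4^*+[12]+[34])\\
&+y_1^*\wedge([13]+[42])+y_2^*\wedge([14]+[23]).
\end{align*}
Then $K=\langle e,v,y_1,y_2\rangle$ satisfies \eqref{eq:star}. Computing the Pfaffian on the span of the $w_k$ and $y_k$ shows that $f(v+te+\sum s_kw_k)$ is a nonzero multiple of $t^2+\sum s_k^2$.
\end{proof}

We write $R^\sm\subset R$ for the dense open set where $Y_\sigma$ is a smooth cubic fourfold.

\section{The variety of lines and the Debarre--Voisin fourfold}\label{sec:lines}

Throughout this section, we assume that $\sigma\in R^\sm$ or $\sigma\in R\setminus\calP_{22}$. We put $X=\DV$ and $F=F(Y)$. By Proposition~\ref{prop:sing}, $\omega$ has rank four and the set
\[
\Sigma=\{[v]\in\bP(W)\mid\rank\sigma_v\le4\}
\]
consists of $p$ and the nodes of $Y$. The lines through a point of $\Sigma$ form a family of dimension at most two. Let $F^\circ\subset F$ be the open set of lines missing $\Sigma$.

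The smooth locus of $Y$ contains only finitely many planes, because the normal bundle of such a plane is the kernel of a surjection $\calO(1)^3\to\calO(3)$ and has no sections. Also, a subspace $V_6\in X$ containing $e$ is isotropic for $\omega$, so
\begin{equation}\label{eq:four}
e\in V_6\quad\Longrightarrow\quad\dim(V_6\cap W)\ge4.
\end{equation}

\subsection{The birational map}

\begin{lemma}\label{lem:normal}
Both $X$ and $F$ are normal irreducible fourfolds with trivial canonical sheaf.
\end{lemma}

\begin{proof}
Each is a zero locus of expected dimension four. It suffices to show that each is smooth of dimension four outside a subset of dimension at most two. They are then normal local complete intersections with trivial canonical sheaf, and they are connected by Lemma~\ref{lem:koszul} and \cite{AK}. For $F$, the open set $F^\circ$ is smooth of dimension four \cite{AK}.

For $X$, we may assume that $Y$ is smooth. By Proposition~\ref{prop:sing}, there are finitely many singular subspaces, each of the form $T=\langle e,v_1,v_2\rangle\subset W$. We must show that
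\[
S_T=\{V_6\in X\mid T\subset V_6\}
\]
has dimension at most two. By \eqref{eq:four}, every $V_6\in S_T$ contains $L_4=T+\langle u\rangle$ for some $[u]\in\bP(W/T)\cong\bP^2$. Fix such a point $[u]$.

The linear forms $\sigma(v_1,u,-)$ and $\sigma(v_2,u,-)$ are independent. Otherwise $u\in K_v$ for some $v\in T\setminus\langle e\rangle$, and then $K_{v+te}=L_4$ for all $t$. By Lemma~\ref{lem:local}, the Gauss map of $Y$ would be constant along a line, whereas the Gauss map of a smooth cubic is finite.

Let $V_8$ be the common kernel of these two forms. Then $\sigma(L_4,L_4,V_8)=0$, so for $w\in L_4$ the form $\sigma_w$ descends to $V_8/L_4$. Let $q_u(w)$ be its Pfaffian, a quadratic form on $L_4$. Write $w=w'+su$ with $w'\in T$ and $s\neq0$. We compute the Pfaffian of $\sigma_w$ on a fixed complement of $\langle e,u\rangle$ containing $v_1$ and $v_2$. On the one hand, it is a nonzero constant times $sf(w)$. On the other hand, $\sigma_w(v_k,-)=s\,\sigma(u,v_k,-)$, so it is a nonzero constant times $s^2q_u(w)$. Hence $q_u$ defines the quadric residual to $\bP(T)$ in $Y\cap\bP(L_4)$.

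If $L_4\subset V_6\in X$, then $V_6\subset V_8$, and the plane $V_6/L_4$ is isotropic for all $\sigma_w$ with $w\in L_4$. These planes lie in a smooth linear section of the quadric $\Gr(2,V_8/L_4)$ of dimension $4-\rank q_u$. The rank of $q_u$ is four for general $u$, by generic smoothness. It is never less than two, since a $\bP^3$ cannot meet a smooth cubic fourfold in a scheme containing a double plane. It equals two for only finitely many $u$, since $Y$ contains finitely many planes. Therefore $\dim S_T\le2$.
\end{proof}

The next lemma is a version of \cite[Lemmas 5.4 and 5.5]{BFFM} without the assumptions on $\sigma$ made there.

\begin{lemma}\label{lem:V7}
For $L\in F^\circ$, the space $V_7(L)=\sum_{0\ne v\in L}K_v$ is the unique seven-dimensional subspace with $\sigma(L,V_7(L),V_7(L))=0$. It contains $L$ and $e$, and it varies algebraically with $(\sigma,L)$.
\end{lemma}

\begin{proof}
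The pencil $(\sigma_v)_{v\in L}$ has constant rank six. Its Kronecker normal form \cite{Tho} therefore consists of four singular blocks, of sizes $2k_i+1$ with $\sum k_i=3$. In each block, the kernels span a subspace of dimension $k_i+1$ that is isotropic for the whole pencil. So $V_7(L)$ is isotropic of dimension seven. It is unique because a seven-dimensional isotropic subspace for a form of rank six on $V$ contains the kernel. Finally, near a given $(\sigma,L)$ it is a sum, of constant rank, of finitely many of the bundles $K_v$.
\end{proof}

For $L\in F^\circ$, the restriction of $\sigma$ to $V_7(L)$ descends to a trivector $\tau$ on the five-dimensional space $N=V_7(L)/L$. By Section~\ref{sec:triv},
\begin{equation}\label{eq:xe}
x_\tau(e)\ne0\iff\rank\omega|_{V_7(L)}=4\iff V_7(L)+W=V.
\end{equation}

\begin{proposition}\label{prop:birational}
The rule $V_6\mapsto V_6\cap W$ defines a birational map $\varphi\colon X\dashrightarrow F$. Its inverse sends $L$ to the preimage of $\ker x_\tau$ in $V_7(L)$. Moreover, $X$ contains only finitely many planes.
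\end{proposition}

\begin{proof}
By Lemma~\ref{lem:koszul}, no nonzero vector lies in every $V_6\in X$. So $\bP(V_6)$ misses $\Sigma$ for general $V_6$. For such a $V_6$, put $L=V_6\cap W$ and $V_7=V_6+\langle e\rangle$. Then $\sigma(L,V_7,V_7)=0$, so $\bP(L)\subset Y\setminus\Sigma$, and $L$ determines $V_7$ by Lemma~\ref{lem:V7}.

If $\dim L>2$, then $\bP(L)$ is one of finitely many planes. In that case $\omega|_{V_6}\neq0$, so $\sigma|_{V_7}\ne0$. A nonzero trivector vanishes on at most a $\bP^2$ of hyperplanes, so this case occurs only on a subset of $X$ of dimension at most two. Thus $\dim L=2$ in general. Then \eqref{eq:xe} gives $x_\tau\neq0$, and $V_6/L=\ker x_\tau$. So $\varphi$ is generically injective, and it is birational by Lemma~\ref{lem:normal}.

By Lemma~\ref{lem:crepant}, $X$ has a hyperk\"ahler resolution. A one-parameter family of planes in $X$ would give a divisor on this resolution dominated by a $\bP^2$-bundle over a curve. The symplectic form would vanish on that divisor, which is impossible.
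\end{proof}

\subsection{The two polarizations}
At least one of $X$ and $F$ is a hyperk\"ahler fourfold. Using $\varphi$, we regard the Pl\"ucker classes $H$ of $X$ and $g$ of $F$ as classes on it.

\begin{proposition}\label{prop:classes}
There is an effective divisor $D$ with $H=g+2D$. The classes $g$ and $\lambda_\sigma=D-g$ satisfy \eqref{eq:marking}, and there is no HLS class. If $Y$ is smooth, then moreover:
\begin{enumerate}
\item $\lambda_\sigma$ is locally constant as $\sigma$ varies in $R^\sm$;
\item the map $L\mapsto V_7(L)$ pulls the Pl\"ucker class back to $g+D$;
\item $\lambda_\sigma\cdot P\ge-2$ for every plane $P\subset Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For general $\sigma\in R$, the locus $D_0=\{V_6\in X\mid e\in V_6\}$ is a prime divisor with $q(H,D_0)=2$ and $q(D_0)=-2$ by \cite{BS}; see \cite[Proposition 5.1]{Son}.

Suppose first that $Y$ is smooth. The line bundle $\det N^\vee$ and its nonzero section $x_\tau(e)$ extend from $F^\circ$ to $F$. Let $D$ be the zero divisor of this section. Then (2) holds by construction, and (1) holds because the construction works in families.

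If $x_\tau=0$ at $L$, then $\sigma|_{V_7(L)}$ is decomposable, and it is nonzero since $\dim X=4$. Let $V_4$ be its kernel. The subspaces $V_4\subset V_6\subset V_7(L)$ form one of the finitely many planes in $X$. Moreover, $\bP(L)$ lies in $\bP(V_4\cap W)\subset Y$, which is at most a plane. So $x_\tau$ vanishes only in codimension at least two. Elsewhere on $F^\circ$, the map $\varphi^{-1}$ is defined and $x_\tau$ identifies $V_7/V_6$ with $\calO(D)$. Therefore
\[
H=c_1(V/V_7)+c_1(V_7/V_6)=g+2D.
\]
By (1), we may take $\sigma$ general to compute intersection numbers. Then $D=mD_0$ for some $m\ge0$, and $6=q(g)=22-8m-8m^2$ gives $m=1$. This proves \eqref{eq:marking}.

By (2), the linear system $|g+D|$ has no base points on $F^\circ$. A general line in $P^\vee$ meets $F^\circ$, and $g+D=2g+\lambda_\sigma$ has degree $2+\lambda_\sigma\cdot P$ on it. This proves (3). By Lemma~\ref{lem:planes}, there is no HLS class.

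Suppose now that $X$ is smooth, so that its period lies in $\Omega$. Specializing $D_0$ gives an effective divisor $D$ on $X$ with $q(H,D)=2$ and $q(D)=-2$, supported on the locus where $e\in V_6$. Since $H$ is ample of divisibility two, $D$ is prime. The map $\varphi$ is given by the maximal minors of $W\otimes\calO_X\to\calQ$, which vanish to order at least two along $D$ by \eqref{eq:four}. So $g'=H-2D$ equals $g+B$ with $B$ effective.

By Lemma~\ref{lem:walls}(2), applied with $g'$ in place of $g$, no root separates $g'$ from $H$. Thus $g'$ lies in the closed movable cone. Lemma~\ref{lem:crepant} and $\deg F=108$ give $q(g)=6$, so
\[
0=q(g')-q(g)=q(g',B)+q(g,B).
\]
Both terms are nonnegative, hence zero. Then $q(B)=q(g,B)=0$, and $B=0$ by the Hodge index theorem.
\end{proof}

\begin{proposition}\label{prop:flop}
There are crepant resolutions $\widetilde F\to F$ and $\widetilde X\to X$ by projective hyperk\"ahler fourfolds such that $\varphi$ induces the Mukai flop of a finite, possibly empty, set of disjoint planes. If $Y$ is smooth, these are the planes $P^\vee$ with $\lambda_\sigma\cdot P=-2$, and $X$ is smooth if and only if no plane has $\lambda_\sigma\cdot P=3$.
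\end{proposition}

\begin{proof}
One of $g$ and $H$ is ample on a hyperk\"ahler model, so no root is orthogonal to both. By Lemma~\ref{lem:walls}, the open segment from $g$ to $H$ meets no hyperplane orthogonal to a root. It can meet a hyperplane orthogonal to a flopping class only at its midpoint $g+D$. By (F1), its two open halves lie in the ample cones of models $\widetilde F$ and $\widetilde X$. By Lemma~\ref{lem:crepant}, these are crepant resolutions of $F$ and $X$.

The class $g+D$ is big and nef on both models. It defines contractions of both to the same variety, and these are small by (F3). By (F2), the models are related by the Mukai flop of the planes on which $g+D$ is trivial.

Let $Y$ be smooth, so that $\widetilde F=F$. By (F2) and Lemma~\ref{lem:walls}(3), a line in a flopped plane has $g$-degree one. So that plane is a linear plane in $\Gr(2,W)$. As $Y$ contains no $\bP^3$, it equals $P^\vee$ for a plane $P\subset Y$. The class $g+D$ is trivial on $P^\vee$ exactly when $\lambda_\sigma\cdot P=-2$.

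Finally, $X$ is smooth if and only if $H$ is ample on $\widetilde X$. By (F1) and Lemma~\ref{lem:walls}, this fails exactly when there is a root with $(c,a)=(2,0)$. Such a root is the class of a plane $P$ with $0=q(H,P)=6-2\lambda_\sigma\cdot P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Parts (1) and (2) follow from Propositions~\ref{prop:sing}, \ref{prop:birational} and \ref{prop:flop}. If $Y$ is singular, then $F$ is singular at every line through a node, so $\varphi$ is not an isomorphism. We may therefore assume that $Y$ is smooth.

The lattice $\langle h^2,\lambda_\sigma\rangle$ has discriminant $24$, and it is saturated because $Y\notin\calC_6$. The Abel--Jacobi map and $\varphi^*$ carry it onto $\langle H,D\rangle$. They give a Hodge isometry between the orthogonal complements, up to the sign of the form. This is the definition of association in \cite{BFFM}, so (4) holds.

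For (3), by Proposition~\ref{prop:flop} it suffices to show that a flag as in the statement exists if and only if some plane has $\lambda_\sigma\cdot P=-2$. By Proposition~\ref{prop:classes}(2), this equality says that $V_7(L)$ is constant on $P^\vee\cap F^\circ$.

Given such a flag, $\omega|_{V_7}$ has rank two and kernel $V_4\oplus\langle e\rangle$. This kernel contains $V_7\cap W$, which has dimension at least four because $V_7+W\neq V$. Hence $P=\bP(V_4\cap W)$ is a plane in $Y$, and $V_7(L)=V_7$ for all lines in $P$.

Conversely, suppose that $V_7(L)=V_7$ is constant for the lines in $P=\bP(L_3)$ missing $p$. Then $\sigma|_{V_7}$ descends to the four-dimensional space $V_7/L_3$. So it is decomposable, with kernel $V_4\supset L_3$. We have $e\in V_7$, and we must show that $e\notin V_4$.

If $e\in V_4$, then $\omega|_{V_7}=0$, so $V_7\cap W$ contains a five-dimensional space $W_5\supset L_3+\langle e\rangle$. Choose $V_6$ with $V_4+W_5\subset V_6\subset V_7$; then $V_6\in X$. For $\langle y_1,y_2\rangle\in\Gr(2,W_5/\langle e\rangle)$, the form $\sigma(y_1,y_2,-)$ vanishes on $V_6$. Its vanishing on $V$ amounts to four linear equations on a four-dimensional Grassmannian. A solution gives a singular subspace $\langle e,y_1,y_2\rangle$, contradicting the smoothness of $X$.
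\end{proof}

\section{From cubic fourfolds to trivectors}\label{sec:converse}

\subsection{Recovering the trivector}

\begin{proposition}\label{prop:recover}
Let $\sigma\in R^\sm$. Then $D$ is the only effective divisor of class $g+\lambda_\sigma$ on $F$, and there are isomorphisms
\[
V\cong H^0(F,\calQ_F(D))=H^0(F\setminus D,\calQ_F)
\]
extending the tautological map $W\to H^0(F,\calQ_F)$. For general $L\in F$, the sections vanishing at $L$ form the subspace $\varphi^{-1}(L)$.
\end{proposition}

\begin{proof}
We first find the components of $D$, working on $\widetilde X$. Since $H$ is nef of divisibility two and $q(H,D)=2$, we can write
\[
D=E_0+\sum_{i=1}^km_iE_i,\qquad q(H,E_0)=2,\qquad q(H,E_i)=0\quad(i\ge1),
\]
with distinct prime divisors $E_i$. For $i\ge1$, (F3) and Lemma~\ref{lem:walls}(2) show that $E_i$ is a multiple of a root with $(c,a)=(2,0)$. This root has $b=-1$, hence divisibility one, so it equals $E_i$. These roots are pairwise orthogonal: otherwise the sum of two of them would be a root with $(c,a)=(4,0)$. It follows that
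\[
q(E_0)=-2-2\sum m_i(m_i-1).
\]
The class $E_0$ is primitive, so it is a root by (F3). Thus all $m_i=1$, and $q(E_0,E_i)=1$ for $i\ge1$. Since $0<q(g,E_0)=6-2k$, we have $k\le2$.

The class $E_0$ also has divisibility one. This is clear if $k>0$. If $k=0$ and $D$ had divisibility two, then $(D-g)/2$ would be a root orthogonal to $g$, which is impossible.

The form $q$ is negative definite on the span of $E_0,\dots,E_k$. Effective divisors without common components pair nonnegatively, so $D$ is the only effective divisor in its class.

By (F3), each $E_i$ is covered by smooth rational curves $C_i$ of class $q(E_i,-)$. The pullback of $\calQ$ to $\widetilde X$ is globally generated. It has degree zero on $C_i$ for $i\ge1$, so it is trivial there. It has degree two on $C_0$, and we claim that
\[
\calQ|_{C_0}\cong\calO(1)^2\oplus\calO^2
\]
for general $C_0$. The only alternative is $\calO(2)\oplus\calO^3$. In that case, the subspaces $V_6$ parametrized by $C_0$ lie in a fixed $V_7$. Then $\sigma|_{V_7}$ vanishes on two hyperplanes, so it is decomposable, and $C_0$ maps into a plane of $X$. But $E_0$ maps onto a divisor in $X$, and $X$ contains only finitely many planes. This proves the claim.

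Now let $s$ be a section of $\calQ$ on $\widetilde X\setminus D$, with polar divisor $E=\sum_{i=0}^kn_iE_i$. If $n_i>0$, then $s$ gives a nonzero section of $\calQ(E)$ on a general $C_i$. For $i\ge1$, this yields $2n_i\le n_0$. If $n_0>0$, it also yields
\[
0\le1-2n_0+\sum_{i=1}^kn_i\le1-2n_0+2\lfloor n_0/2\rfloor<0,
\]
a contradiction. So $s$ has no poles. By Lemmas~\ref{lem:koszul} and \ref{lem:normal},
\[
H^0(\widetilde X\setminus D,\calQ)=H^0(X,\calQ)=V.
\]

Outside subsets of codimension two, $F$ and $\widetilde X$ are isomorphic and there is a natural map $\calQ_F=W/L\to V/V_6=\calQ$. By \eqref{eq:xe}, it is an isomorphism off $D$, which gives $H^0(F\setminus D,\calQ_F)=V$. By \eqref{eq:four}, it has corank at least two along the reduced divisor $D$. Its determinant has class $H-g=2D$, hence divisor exactly $2D$. So its inverse has simple poles along $D$, and $V=H^0(F,\calQ_F(D))$. The remaining assertions hold by construction.
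\end{proof}

\subsection{Existence of the trivector}\label{sec:existence}
By Eichler's criterion \cite[Proposition 3.3]{GHS}, the pairs $(g,\lambda)$ in $\bL$ considered in Section~\ref{sec:lattice} form a single orbit under isometries. Indeed, $g$ is unique up to isometry, $g^\perp$ contains two hyperbolic planes and has discriminant three, and a primitive vector of square $-8$ in $g^\perp$ has divisibility one. Here we consider only primitive $\lambda$, which is automatic for a smooth cubic.

Fix such a pair. Let $\calN$ be the quotient of the period domain of $\langle g,\lambda\rangle^\perp$ by the group of isometries of $\bL$ fixing $g$ and $\lambda$. This is Hassett's period space of marked cubic fourfolds of discriminant $24$, an irreducible normal variety of dimension $19$ \cite[\S5.2]{Has00}. Remembering only $H=3g+2\lambda$ gives a finite morphism $\nu\colon\calN\to\bD/\Gamma$ with image $\calD_{24}$. Remembering only $g$ gives a morphism $\mu$ from $\calN$ to the period space of cubic fourfolds.

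By Proposition~\ref{prop:classes}, the period of $(Y_\sigma,\lambda_\sigma)$ defines a morphism $\theta\colon R^\sm\to\calN$. By Proposition~\ref{prop:birational}, $\nu\theta(\sigma)=\mathscr{P}([\sigma])$ when $\sigma\notin\calP_{22}$. Since $\calP_{24}$ dominates $\calD_{24}$, the map $\theta$ is dominant. Let $R_\Omega\subset R$ be the open set of semistable trivectors whose class lies in $j(\Omega)$, with $j$ as in Lemma~\ref{lem:period}.

\begin{proposition}\label{prop:exist}
The map $\theta$ extends to a surjective morphism $R_\Omega\to\nu^{-1}(\Omega)$. For every $\sigma\in R_\Omega$, the scheme $Y_\sigma$ is a cubic fourfold with at worst simple singularities, and its period is $\mu\theta(\sigma)$.
\end{proposition}

\begin{proof}
The composite $\nu\theta$ extends to $R_\Omega$. Since $\nu$ is finite and $R_\Omega$ is normal, so does $\theta$.

Let $n\in\nu^{-1}(\Omega)$. As $\theta$ is dominant, there is a $\bC((t))$-point $\sigma_t$ of $R^\sm\setminus\calP_{22}$ such that $\theta(\sigma_t)$ specializes to $n$. After a finite base change, semistable reduction provides $\gamma\in\GL_{10}(\bC((t)))$ such that $\gamma\sigma_t$ specializes to a semistable trivector. By the Iwasawa decomposition, $\gamma=\gamma_0\gamma_1$, where $\gamma_0\in\GL_{10}(\bC[[t]])$ and $\gamma_1$ preserves the flag $\langle e\rangle\subset W$. Then $\gamma_1\sigma_t$ specializes to a semistable $\sigma\in R$ with $[\sigma]=j(\nu(n))$. So $\sigma\in R_\Omega$. Since $\theta(\gamma_1\sigma_t)=\theta(\sigma_t)$, we have $\theta(\sigma)=n$. This proves surjectivity.

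By Lemma~\ref{lem:walls}(1), the image of $\mu\theta$ misses $\calC_2$. Hence $\mu\theta$ defines a morphism $\rho$ from $R_\Omega$ to the GIT moduli space of cubic fourfolds, with values in the locus of cubics with simple singularities. It agrees with $\sigma\mapsto[f_\sigma]$ on the open set where $f_\sigma$ is semistable. By Lemma~\ref{lem:codim}, the complement of this open set has codimension at least two.

Choose a degree in which the invariants $I_0,\dots,I_r$ of cubic forms embed the GIT quotient, by a line bundle $A$. On the open set above, $\rho^*A$ has a trivialization taking $\rho^*I_i$ to the function $I_i(f_\sigma)$. This trivialization extends across codimension two. The sections $\rho^*I_i$ have no common zero, so $f_\sigma$ is semistable with class $\rho(\sigma)$ for every $\sigma\in R_\Omega$. Cubics with simple singularities are stable, so $Y_\sigma$ is the cubic represented by $\rho(\sigma)$.
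\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A Peskine presentation of $Y$ determines its point $p$, by Proposition~\ref{prop:sing}(2). By Proposition~\ref{prop:classes}, it gives a class $\lambda_\sigma$ satisfying the stated conditions. By Proposition~\ref{prop:recover}, this class determines the space $V\supset W_6$ and the subvariety $\DV\subset\Gr(6,V)$. As $\DV$ is reduced, Lemma~\ref{lem:koszul} shows that it determines $\sigma$ up to scaling. This proves that $\sigma\mapsto\lambda_\sigma$ is injective, and it proves (1). Parts (2) and (3) follow from Lemma~\ref{lem:normal} and Propositions~\ref{prop:classes} and \ref{prop:flop}.

Conversely, let $\lambda$ satisfy the stated conditions, and let $n\in\calN$ be the period of $(Y,\lambda)$. By Lemma~\ref{lem:planes}, $\nu(n)\in\Omega$. Proposition~\ref{prop:exist} gives $\sigma\in R_\Omega$ with $\theta(\sigma)=n$ and $Y_\sigma\cong Y$. In particular $\sigma\in R^\sm$, and $n$ is the period of $(Y_\sigma,\lambda_\sigma)$. By the Torelli theorem, some isomorphism $Y_\sigma\cong Y$ takes $\lambda_\sigma$ to $\lambda$. This gives the required presentation.
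\end{proof}

\subsection{Examples}\label{sec:examples}
Nodal cubics occur in Theorem~\ref{thm:1}. Song's $\mathrm{PSL}(2,\mathbb{F}_{11})$-invariant trivector has a smooth Debarre--Voisin fourfold, and its Peskine variety has pairs of singular points $[e]\neq[v]$ with $\sigma(e,v,-)=0$ \cite[\S5]{Son}. For such a pair, $[v]$ is a node of the cubic attached to $[e]$.

For the other cases, let $\zeta$ be a primitive cube root of unity. The Fermat cubic $x_0^3-x_1^3+x_2^3-x_3^3+x_4^3-x_5^3=0$ contains the planes
\[
P_{ijk}=\{x_0=\zeta^ix_1,\ x_2=\zeta^jx_3,\ x_4=\zeta^kx_5\}.
\]
Two of them have intersection number $3$, $-1$, $1$ or $0$ according as their indices differ in $0$, $1$, $2$ or $3$ places. In each example below, we choose a class $\lambda$ with $\lambda\cdot h^2=0$ and $\lambda^2=8$, and a plane $P$. We then let $Y$ be a very general member of the $18$-dimensional family of deformations on which both classes remain algebraic. The lattice of Hodge classes of $Y$ has rank three. Any plane $P'\subset Y$ spans with $h^2$ and $\lambda$ a sublattice of discriminant $64-3(\lambda\cdot P')^2$, and these discriminants agree up to rational squares.

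\begin{example}
Take $\lambda=P_{100}-P_{200}$ and $P=P_{110}$, so that $\lambda\cdot P=-2$. Comparing discriminants shows that every plane in $Y$ has $\lambda\cdot P'=\pm2$. So $\lambda$ defines a presentation for which both $Y$ and $\DV$ are smooth, but $\varphi$ is a nontrivial Mukai flop.
\end{example}

\begin{example}
Take $\lambda=P_{000}+P_{111}-P_{100}-P_{012}$ and $P=P_{000}$, so that $\lambda\cdot P=3$. Every plane in $Y$ has $\lambda\cdot P'=\pm3$. If $\lambda\cdot P'=-3$, then the components of $P$ and $P'$ orthogonal to $\langle h^2,\lambda\rangle$ agree up to sign. This gives $P+P'=\frac23h^2$ or $P-P'=\frac34\lambda$, and neither class is integral. So $\lambda$ defines a presentation of the smooth cubic $Y$ for which $\DV$ is singular.
\end{example}

\begin{example}\label{ex:none}
Take $\lambda=P_{100}-P_{200}$ and $P=P_{200}$. The differences of the three planes $P_{i00}$ span a sublattice $A_2(4)$ of $A(Y)_\prim$, of index dividing four. A proper overlattice would contain half of one of these differences. That would be a primitive class of square two, which does not exist on a smooth cubic. So $A(Y)_\prim=A_2(4)$, and its classes of square eight are the six differences. Each satisfies $(P_{i00}-P_{j00})\cdot P_{j00}=-4$. Thus $Y$ lies in $\calC_{24}$ but has no Peskine presentation.
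\end{example}

\begin{proof}[Proof of Corollary~\ref{cor}]
Every $Y\in\calC_{24}$ has a class $\lambda\in A(Y)_\prim$ with $\lambda^2=8$, and for very general $Y$ the only such classes are $\pm\lambda$. If $Y$ contains no plane, then the conditions on planes in Theorem~\ref{thm:2} are empty, so each such class gives a presentation with $F(Y)\cong\DV$. The last assertion is Example~\ref{ex:none}.
\end{proof}

\end{document}
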